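\documentclass[aps,pre,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Exact freezing temperature and infinite-order transition of the Ising antiferromagnet on preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine rigorously where spin glass order sets in for the Ising antiferromagnet on networks grown by preferential attachment, with $m\ge2$ links per new node and degree exponent $\gamma\ge3$. On the Barab\'asi-Albert network of $N$ nodes, the mean square overlap equals $\max\{N^{-1},[(m-1)/(m+1)]^{T^2}\}$ up to logarithmic factors. The freezing temperature therefore grows as $\sqrt{\log N/\log[(m+1)/(m-1)]}$. For $\gamma>3$ we obtain a finite critical temperature $T_c$ in closed form. The transition has infinite order: the singular part of the free energy behaves as $\exp(-\mathcal A/\sqrt{T_c-T})$ with an explicit $\mathcal A$, and the finite-size scaling variable is $(T_c-T)\log^2N$.
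\end{abstract}

\maketitle

\section{Introduction}

Growth with preferential attachment is the standard mechanism for producing a scale-free network, whose degree distribution decays as $k^{-\gamma}$~\cite{BA}. Such a network is random and contains odd loops. An antiferromagnetic (AF) Ising model placed on it is thus disordered and frustrated, although all of its couplings are equal.

Bartolozzi {\it et al.}~\cite{BSLW} simulated this model on a clustered version~\cite{HK} of the Barab\'asi-Albert (BA) network, for which $\gamma=3$. They found a spin glass (SG) phase below $T_c\approx4.0$, and a scaling exponent $\nu\approx1.10$ with $\log N$ as the linear size. Herrero~\cite{Herrero} obtained $T_c=4.8(2)$ on uncorrelated networks with the same exponent, and asked whether order persists at all temperatures for $\gamma<3$. For couplings of random sign, a replica calculation gives $T_c=\infty$ when $\gamma\le3$~\cite{Kim}. It agrees with the usual heuristic criterion, that order begins when $\tanh^2(1/T)$ times the branching ratio reaches one~\cite{DGM}. For the antiferromagnet this criterion has been proved on random regular graphs, by moment and interpolation methods~\cite{CLMS}; see Ref.~\cite{Bencs} for recent work on the high temperature side.

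The rigorous results that we know for growing networks concern unfrustrated models. The percolation threshold was found by Hazra, van der Hofstad and Ray~\cite{HHR}, and the ferromagnetic critical temperature by van der Hofstad and Ray~\cite{HR}. Percolation transitions of infinite order were established in Refs.~\cite{BJR,Riordan}, and the ratio $(m-1)/(m+1)$ already appears in Riordan's study of the giant cluster~\cite{Riordan}. These arguments use monotonicity, which the antiferromagnet lacks.

In this paper we treat the quenched AF model for every $\gamma\ge3$, without the triad formation step of Ref.~\cite{HK}. We identify an explicit size $N_*(T)$ at which order appears, and prove upper and lower bounds that hold uniformly in $N$ and $T$. They give the freezing temperature with its exact constant, as well as the critical behaviour. Section~\ref{two} sets up the model and the tools. Section~\ref{three} contains the theorem, its proof and its consequences, and Section~\ref{four} lists what remains open.

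\section{Model and Method}\label{two}

\subsection{The model}

Fix an integer $m\ge2$ and a real $\delta\ge0$. Nodes 1 and 2 are joined by $m$ edges. Each node $v=3,\dots,N$ attaches $m$ edges, one after another, to older nodes chosen with probability proportional to their current degree plus $\delta$. The degree exponent is $\gamma=3+\delta/m$, and $\delta=0$ is the BA network. The Hamiltonian is
\begin{equation}
\mathcal H=\sum_{\text{edges }uv}\sigma_u\sigma_v,\qquad \sigma_v=\pm1,
\end{equation}
with repeated edges counted, and $T$ is measured in units of $J/k_B$. We write $\av{\cdot}$ for the thermal average over independent replicas $\sigma,\tau$, and $[\cdot]_{\rm av}$ for the average over networks. With $Z$ the partition function, the observables are
\begin{equation}
q=\frac1N\sum_v\sigma_v\tau_v,\qquad
\Delta_N=N\log2+m(N-1)\log\cosh\frac1T-[\log Z]_{\rm av}.
\end{equation}
Thus $T\Delta_N$ is the excess of the free energy over its paramagnetic value. As in Ref.~\cite{BSLW}, SG order means that the overlap $q$ does not vanish as $N\to\infty$.

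\subsection{The crossover size}

Put $t=\tanh(1/T)$, $p=t^2$ and
\begin{equation}
\chi_0=1,\quad \chi_1=\chi=\frac{m+\delta}{2m+\delta},\quad
\chi_2=\frac{(m+\delta)(m+\delta+1)}{(2m+\delta)^2},\quad \mu=\sqrt{m(m-1)\chi_2}.
\end{equation}
Note that $1/2\le\chi<1$. The polynomial
\begin{equation}
F_p(a)=\chi_2a^2+(2m\chi p-2\chi+1)a+m(m-1)p^2
\end{equation}
is positive on $[0,\infty)$ exactly when $p$ exceeds
\begin{equation}\label{pc}
p_c=\frac{2\chi-1}{2(m\chi+\mu)}=\frac{\delta}{2\bigl[m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\bigr]}.
\end{equation}
This number is the percolation threshold of Ref.~\cite{HHR}. Define $T_c$ by $\tanh^2(1/T_c)=p_c$, so that $T_c=\infty$ for $\delta=0$. For $T<T_c$ let
\begin{equation}
\Lambda(p)=\int_0^\infty\frac{da}{F_p(a)},\qquad N_*(T)=e^{\Lambda(p)},
\end{equation}
and let $N_*=\infty$ for $T\ge T_c$. The integral is the blow-up time of the solution of $a'=F_p(a)$, $a(0)=0$. It decreases continuously from $\infty$ to $0$ as $p$ runs over $(p_c,\infty)$. Direct integration gives
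\begin{equation}\label{Lambda}
\Lambda(p)=\frac1p\log\frac{m+1}{m-1}\quad(\delta=0),\qquad
\Lambda(p)=\frac{\pi}{\sqrt{\mu(2\chi-1)(p-p_c)}}+O(1)\quad(\delta>0).
\end{equation}
Finally, set
\begin{equation}
\bar N=\min\{N,N_*(T)\},\qquad L=2+\log\bar N .
\end{equation}

We assume $T\ge T_0$ for an arbitrary fixed $T_0>0$. Positive constants $c,C$ depend only on $m,\delta,T_0$. For $p>p_c$ and $a\ge0$ we have $F_p(a)\ge F_{p_c}(a)+m(m-1)(p^2-p_c^2)$, and $F_{p_c}$ is a perfect square. Together with Eq.~(\ref{Lambda}) this gives
\begin{equation}\label{Fmin}
F_p(a)\ge cL^{-2}(1+a)^2\quad\text{and}\quad p\ge c/L\qquad\text{whenever }\Lambda(p)\le L .
\end{equation}

\subsection{Urn representation}

Node $v\ge2$ owns $m$ {\em slots} $e$, one for each edge that it attaches. Let $\xi_e<v$ be the other end of that edge. We use the P\'olya urn representation~\cite{BBCS,vdH}. Let $\psi_1=1$, and let $\psi_v$, $v\ge2$, be independent Beta variables with parameters $m+\delta$ and $(2v-3)m+(v-1)\delta$. The network has the law obtained by drawing, given $\psi$, all $\xi_e$ independently from
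\begin{equation}
\nu_v(u)=\psi_u\prod_{u<j<v}(1-\psi_j),\qquad u<v .
\end{equation}

In the proofs $\eps=L^{-K}$ and $n_0=(\log N)^{K'}$. First $K$ and then $K'$ is taken large, and $N$ is assumed large. Intermediate constants, including the exponents in $\eps^{\pm O(1)}$, do not depend on $K$ or $K'$.

For $v\ge2$ the variable $\zeta_v=v\psi_v$ has density at most $Cze^{-cz}$, and its $j$th moment is $\chi_j+O(1/v)$ for $j\le2$. Truncation and Hoeffding's inequality show that, with probability at least $1-N^{-2}$, the following hold for all $v\le N$ and $j=0,1,2$:
\begin{equation}\label{env}
\begin{gathered}
\zeta_v\le\log^2N,\qquad \Bigl|\sum_{u\le v}(\zeta_u^j-\chi_j)\Bigr|\le\sqrt v\log^5N,\\
\sum_{u\le v}\zeta_u^j\,1\{\zeta_u\notin[\eps,1/\eps]\}\le C\eps^2v+\sqrt v\log^5N .
\end{gathered}
\end{equation}
Summation by parts then gives, for $n_0\le u<v\le N$,
\begin{equation}\label{nu}
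\prod_{u\le j<v}(1-\psi_j)=(u/v)^\chi\,[1+O(\eps^{10})],\qquad
\nu_v(u)=\zeta_uu^{\chi-1}v^{-\chi}[1+O(\eps^{10})].
\end{equation}
From now on we fix such a $\psi$. We write $P$ for the product law of the slots, $\E$ for its expectation, and $U$ for the uniform law on spins. Let
\begin{equation}
\Omega(\sigma)=\prod_v\prod_{e\text{ of }v}(1-t\sigma_v\sigma_{\xi_e}),\qquad
\hat Z=\E_U\Omega,\qquad \Delta=-\E\log\hat Z .
\end{equation}
The Gibbs measure is $\Omega\,dU/\hat Z$, and $\Delta_N$ is the average of $\Delta$ over $\psi$. Since $q^2\le1$ and $|\log\hat Z|\le CN$, the excluded values of $\psi$ are negligible.

With $\rho_v=\sigma_v\tau_v$ and $G_{uv}=\av{\sigma_u\sigma_v}$, define
\begin{equation}
M_v=\sum_{u<v}\nu_v(u)\sigma_u,\quad R_v=\sum_{u<v}\nu_v(u)\rho_u,\quad
S(\sigma)=\sum_vM_v^2,\quad Y=\sum_v(R_v^2+\rho_vR_v).
\end{equation}
A prime on $M_v$ refers to the replica $\tau$. We have $\E\Omega=\prod_v(1-t\sigma_vM_v)^m$, and
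\begin{equation}\label{pos}
\av{\rho_vR_v}=\sum_u\nu_v(u)G_{uv}^2,\qquad \av{R_v^2}=\sum_{u,u'}\nu_v(u)\nu_v(u')G_{uu'}^2 .
\end{equation}

\subsection{Entropy method}

Let $D(\cdot\|\cdot)$ denote relative entropy. For a product measure $P$ and any $Q$ one has~\cite{BLM}
\begin{equation}\label{tensor}
\sum_eD(Q_e\|P_e)\le D(Q\|P)\le\sum_e\E_Q\,D\bigl(Q(\xi_e\in\cdot\mid\text{other slots})\,\|\,P_e\bigr).
\end{equation}
We combine this with an elementary bound: if $d\nu'/d\nu\propto e^\phi$ and $|\phi|\le C$, then $D(\nu'\|\nu)\le C'\E_\nu\phi^2$. A superscript $e$ denotes the system with the edge in slot $e$ removed.

\begin{lemma}\label{cavity}
For a slot $e$ of $v$, $\sum_u\nu_v(u)(G^e_{uv})^2\le C\,\E_{\xi_e}\av{R_v^2+\rho_vR_v}$.
\end{lemma}

\pf With $\xi=\xi_e$, restoring the edge gives $G_{uv}=(G^e_{uv}-tG^e_{u\xi})/(1-tG^e_{v\xi})$. Hence $(G^e_{uv})^2\le8G_{uv}^2+2(G^e_{u\xi})^2$. Average over $u$ and $\xi$ and use Eq.~(\ref{pos}). One edge changes Gibbs probabilities by a bounded factor, so $\av{R_v^2}^e\le C\av{R_v^2}$.\epf

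The {\em planted} law $P_\sigma=\Omega(\sigma)P/\E\Omega(\sigma)$ has independent slots with distributions
\begin{equation}
\nu^\sigma_v(u)=\nu_v(u)\,\frac{1-t\sigma_u\sigma_v}{1-t\sigma_vM_v}.
\end{equation}
For any law $Q$ on a set of slots, let $\tilde Q$ be the result of redrawing each slot from its $\nu_v$, independently with probability $\eps$. This noise lets us exchange the two arguments of a relative entropy.

\begin{lemma}\label{reverse}
If $Q$ has full support, then $D(\tilde P_\sigma\|\tilde Q)\le C\eps^{-1}D(Q\|P_\sigma)$.
\end{lemma}

\pf Let $\mathsf T_\theta$ redraw each slot from $\nu_v^\sigma$ with probability $\theta\in(0,1)$. The reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen~\cite{MOS} gives $\E_{P_\sigma}\log\mathsf T_\theta f\ge\theta^{-1}\log\E_{P_\sigma}f^\theta$ for every $f>0$. Take $f=dQ/dP_\sigma$. By Jensen's inequality,
\[
D(P_\sigma\|Q\mathsf T_\theta)\le-\theta^{-1}\log\E_Qf^{\theta-1}\le\theta^{-1}D(Q\|P_\sigma).
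\]
Write $\nu_v=c\nu_v^\sigma+(1-c)\nu_v''$ with a probability vector $\nu''_v$. Put $r=(1-c)\eps$ and $\theta=c\eps/(1-r)$. A further redrawing from $\nu''_v$ with probability $r$ maps $P_\sigma$ to $\tilde P_\sigma$ and $Q\mathsf T_\theta$ to $\tilde Q$. It cannot increase relative entropy.\epf

\section{Results and Discussion}\label{three}

Define $T_1<T_c$ by $\tanh(1/T_1)=3/(2m+2)$ if $\delta=0$, and by $\tanh^2(1/T_1)=(2\chi-1)/\chi$ if $\delta>0$.

\begin{theorem}\label{main}
For $m\ge2$, $\delta\ge0$ and $T_0>0$ there is a constant $C$ such that, for all $N\ge2$ and $T\ge T_0$,
\begin{equation}\label{mainq}
L^{-C}\bar N^{-2\chi}\le[\av{q^2}]_{\rm av}\le L^C\bar N^{-1},\qquad |\Delta_N|\le L^CN/\bar N .
\end{equation}
If also $T_1\le T<T_c$ and $N\ge L^CN_*$, then
\begin{equation}\label{mainf}
\Delta_N\ge L^{-C}N/N_* .
\end{equation}
\end{theorem}

On the BA network $2\chi=1$, so the two overlap bounds match. The free energy bounds match for every $\delta\ge0$. For $N\ge N_*$ the factor $L$ does not depend on $N$.

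Since $L\ge2$, constants can be absorbed in $L^C$, and bounded $N$ needs no argument. The upper bounds are proved in Secs.~\ref{moments} and~\ref{upper}, and the lower bounds in Secs.~\ref{detect} and~\ref{lower}.

\subsection{Annealed moments}\label{moments}

We sum out the spins from the youngest node to the oldest. For $Q(z)=\sum_{j\le2}c_jz^j$, write $\bar Q(a)=\sum_{j\le2}c_j\chi_ja^j$.

\begin{lemma}\label{transfer}
Let $Q$ be a quadratic polynomial with bounded coefficients. Let $g\ge0$ satisfy
\begin{equation}\label{step}
\tfrac12\sum_{\rho=\pm1}g(\rho,X)e^{z\rho X}\le e^{Q(z)X^2/2+r}\qquad(z\ge0,\ |X|\le1).
\end{equation}
Let $n_0\le n\le N$. Suppose that on $0\le x\le\log[(N+1)/n]$ there is a function $a\ge\eps$, with $a,a',a''$ bounded by constants, such that $a'\ge\bar Q(a)-(2\chi-1)a+\eps$. Then, for uniform signs $\rho_v$ and $X_v=\sum_u\nu_v(u)\rho_u$,
\[
\E_U\prod_{v\le N}g(\rho_v,X_v)\le e^{Cn+Nr}.
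\]
\end{lemma}

\pf Put $a_v=a(\log[(N+1)/v])$ and
\[
A_v=va_v-\sum_{u=n}^{v-1}\bigl[Q(\zeta_ua_u)-\bar Q(a_u)-2(\zeta_u-\chi)a_u\bigr].
\]
By Eq.~(\ref{env}) and summation by parts, the sum is $O(\sqrt v\log^5N)$. In particular $A_v\ge0$. The differential inequality gives
\[
A_v-A_{v+1}\ge Q(\zeta_va_v)-2\zeta_va_v+\eps-C/v .
\]
Both $z_v=A_{v+1}\psi_v(1-\psi_v)$ and $A_{v+1}\psi_v(1-\psi_v/2)$ equal $\zeta_va_v+O(v^{-1/2}\log^7N)$. As $v\ge n_0$, it follows that $A_v\ge(1-\psi_v)^2A_{v+1}+Q(z_v)$. Now $X_{v+1}=(1-\psi_v)X_v+\psi_v\rho_v$, so Eq.~(\ref{step}) yields
\[
\E_{\rho_v}\bigl[g(\rho_v,X_v)e^{A_{v+1}X_{v+1}^2/2}\bigr]\le\exp\bigl(A_vX_v^2/2+A_{v+1}\psi_v^2/2+r\bigr).
\]
Iterate from $v=N$ down to $v=n$. We have $\sum_vA_{v+1}\psi_v^2\le C\log^5N\le n$ and $A_n\le Cn$. Each node $v<n$ contributes at most $e^{C+r}$, by Eq.~(\ref{step}) with $z=0$.\epf

\begin{lemma}\label{first}
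If $T\ge T_1$, $n_0\le n\le N$ and $\log[(N+1)/n]\le\eps^{-1/3}$, then $\E[\hat Z\av{e^{\eps S}}]\le e^{Cn}$.
\end{lemma}

\pf Take $g=(1-t\rho X)^me^{\eps X^2}$. Since $\log(1+y)\le y-y^2/2+y^3/3$, Eq.~(\ref{step}) holds with $r=0$ and
\[
Q(z)=(z-mt)^2-mt^2+\tfrac23mt^3+2\eps .
\]
Then $\bar Q(a)-(2\chi-1)a=F_{-t}(a)+\frac23mt^3+2\eps$. At $a_0=m\chi t/\chi_2$ we have $F_{-t}'(a_0)\le0$ and
\[
F_{-t}(a_0)\le-\frac{mt^2}{m+1}-(2\chi-1)a_0\le-\tfrac23mt^3 .
\]
The last step uses $T\ge T_1$ and $\chi^2/\chi_2\ge2/3$. For $a(x)=a_0+4\eps(1+x)$ we therefore get $\bar Q(a)-(2\chi-1)a\le2\eps+C\eps^{4/3}\le a'-\eps$, and Lemma~\ref{transfer} applies.\epf

\begin{lemma}\label{second}
There is a constant $B$ such that, if $\max\{n_0,e(N+1)/\bar N\}\le n\le N$, then
\[
\E\bigl[\hat Z^2\av{\exp\{\eps Y+\eps^2Nq^2/8-BS(\sigma)-BS(\tau)\}}\bigr]\le e^{Cn}.
\]
The same bound holds with the terms in $Y$ and $q$ omitted.
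\end{lemma}

\pf We have $\E[\Omega(\sigma)\Omega(\tau)]=\prod_v[1+p\rho_vR_v-t\sigma_v(M_v+\rho_vM_v')]^m$. Fix $\rho$ and average over $\sigma_N,\sigma_{N-1},\dots$ in turn. Odd powers of $\sigma_v$ drop out, so for $B$ large the $v$th factor averages to at most $(1+p\rho_vR_v)^me^{B(M_v^2+M_v'^2)}$. The terms in $S$ cancel the exponential.

Next, $e^{\eps^2Nq^2/8}$ is the mean of $\exp(\phi\sum_v\rho_v)$ over a centred Gaussian $\phi$ of variance $\eps^2/(4N)$. We are thus led to
\[
g=(1+p\rho X)^m\exp(\eps X^2+\eps\rho X+\phi\rho).
\]
The elementary symmetric polynomials of nonnegative variables obey $e_{2j}\le e_2^j/j!$. Hence $\E_\rho\prod_i(1+\rho y_i)\le\exp\sum_{i<j}|y_iy_j|$. Writing $e^{h\rho}$ as a limit of such products gives
\[
\E_\rho(1+p\rho X)^me^{h\rho}\le\exp\bigl\{[(mp|X|+|h|)^2-mp^2X^2]/2\bigr\}.
\]
So Eq.~(\ref{step}) holds with $r=\phi^2/\eps$ and $Q(z)=(1+\eps)(mp+z+\eps)^2-mp^2+2\eps$. For bounded $a$ we have $\bar Q(a)-(2\chi-1)a=F_p(a)+O(\eps)$.

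Choose $p'\ge p$ with $\Lambda(p')=\log\bar N$; it is bounded because $\bar N>e$. Let $\alpha'=F_{p'}(\alpha)$, $\alpha(0)=0$, and put $a(x)=\alpha\bigl(\frac14+x+\frac{x}{4L}\bigr)$. For $x\le\log\bar N-1$ the argument stays at least $1/2$ below the blow-up time. Since $F_{p'}$ grows quadratically, $a$, $a'$ and $a''$ are bounded. By Eq.~(\ref{Fmin}), $a\ge cL^{-2}$ and $a'-F_p(a)\ge cL^{-3}\gg\eps$. Lemma~\ref{transfer} applies, and the Gaussian mean of $e^{Nr}$ is bounded. Without the terms in $Y$ and $q$, the same $Q$ works with $r=0$.\epf

\subsection{Upper bounds}\label{upper}

We pass from annealed to quenched averages by a self-bounding form of Herbst's argument~\cite{BLM}. Let $n=\lceil\max\{n_0,e(N+1)/\bar N\}\rceil$. Since $\log N\le L[1+\log(N/\bar N)]$, the number $n$ is at most $N/\bar N$ times a fixed power of $L$. The upper bounds are trivial if $n>N$. They are also trivial if $T<T_1$, where $N_*$ is bounded. We exclude these cases.

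For $0\le s\le1$ put $\Phi(s)=\log\E\hat Z^s$. Let $P_s$ be the law with density $\hat Z^se^{-\Phi(s)}$, and let $H(s)=D(P_s\|P)=s\Phi'-\Phi$. By convexity, $-\Phi'(s)\le\Delta\le\Delta_+$, where $\Delta_+=\max\{\Delta,0\}$. For a function $f$ of $j$ replicas, Jensen's inequality gives
\begin{equation}\label{DV}
\E_s\av f\le\log\E[\hat Z^j\av{e^f}]+H(s)-j\Phi'(s).
\end{equation}
Lemma~\ref{first} then gives $\eps\E_s\av S\le Cn+H+\Delta_+$. Inserting this in the corresponding bound from Lemma~\ref{second}, we get
\begin{equation}\label{self}
\E_s\av{Y+\eps Nq^2}\le C\eps^{-2}\bigl(n+H(s)+\Delta_+\bigr).
\end{equation}

Under $P_s$, given the other slots, a slot $e$ of $v$ has law proportional to $\nu_v(u)(1-tG^e_{uv})^s$. This is within constant factors of $\nu_v$. Equation~(\ref{tensor}) and Lemma~\ref{cavity} give $H(s)\le Cs^2\E_s\av Y$. For $s\le s_0=c\eps^2$, Eq.~(\ref{self}) now implies $H(s)\le C\eps^{-2}s^2(n+\Delta_+)$. Since $(\Phi/s)'=H/s^2$, for $c$ small we obtain
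\begin{equation}\label{herbst}
\Phi(s_0)/s_0+\Delta\le(n+\Delta_+)/2 .
\end{equation}

It remains to bound $\Phi(s_0)$ from below. Let $Z_B=\hat Z\av{e^{-BS}}\le\hat Z$. Lemma~\ref{second} gives $\log\E Z_B^2\le Cn$. Jensen's inequality under $U$ gives
\[
\log\E Z_B\ge-C\,\E_US=-C\sum_{u<v}\nu_v(u)^2\ge-CnL .
\]
Indeed, by Eq.~(\ref{nu}), the terms with $u<n$ sum to at most $C\min\{1,n/v\}$ for each $v$, and all other terms total at most $C\log^6N$. H\"older's inequality now yields
\[
\Phi(s_0)\ge\log\E Z_B^{s_0}\ge(2-s_0)\log\E Z_B-(1-s_0)\log\E Z_B^2\ge-CnL .
\]
By Eq.~(\ref{herbst}), $\Delta\le C\eps^{-2}Ln$. Also $\Delta\ge-\log\E\hat Z\ge-Cn$. Equation~(\ref{self}) at $s=0$ gives $\E\av{q^2}\le\eps^{-O(1)}n/N$. This proves both upper bounds in Eq.~(\ref{mainq}).

\subsection{Detecting a planted configuration}\label{detect}

Since $\av{q^2}\ge1/N$, the lower bound in Eq.~(\ref{mainq}) is immediate unless $N\ge L^CN_*$, with $C$ as large as we please. We assume this from now on, so $L=2+\Lambda(p)$. Put
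\[
N_1=\lfloor N/2\rfloor,\qquad N_2=N_1/4,\qquad n=\lceil e^{-2}N_2/N_*\rceil .
\]
Then $n/n_0$ exceeds every power of $1/\eps$ that occurs below.

A node $v$ is {\em active} if $n\le v<N_1$ and $\eps\le\zeta_v\le1/\eps$. Every $\lceil\eps^{-4}\rceil$th active node is {\em reserved}. The remaining active nodes up to $N_2$ form the set $\mathcal E$. By Eq.~(\ref{env}), for $j=0,1,2$,
\begin{equation}\label{count}
\sum_{u\in\mathcal E,\,u<v}\zeta_u^j=\chi_j(v-n)+O(\eps^2v),\qquad n\le v\le N_2 .
\end{equation}
Fix a grid of $\eps^{-O(1)}$ integers from $n$ to $N_1$, with consecutive ratios at most $1+\eps^5$. Call $\sigma$ {\em balanced} if the statistics
\begin{equation}\label{stats}
M_v\qquad\text{and}\qquad v^{-1}\sum_{u\in\mathcal E,\,u<v}\zeta_u^j\sigma_u\quad(j=0,1,2)
\end{equation}
have modulus at most $\eps^2$ on the grid. They are then $O(\eps^2)$ for all $v\in[n,N_1]$.

\begin{lemma}\label{plant}
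Let $\pi$ be any law on balanced configurations, and let $\tilde P_\pi=\sum_\sigma\pi(\sigma)\tilde P_\sigma$. On the slots of the active nodes, $D(\tilde P_\pi\|P)\ge\eps^{O(1)}n$.
\end{lemma}

The proof estimates $\sigma$ by sums over self-avoiding paths and tests the estimate on the reserved nodes. Both ideas come from work on block models~\cite{Massoulie,MNS,HS}.

\medskip
\pf {\it Step 1: an approximate eigenfunction.} Choose $p'<p$ with $\Lambda(p')=\log(N_2/n)$, which lies between $\Lambda(p)+1$ and $\Lambda(p)+2$. Equation~(\ref{Fmin}) gives $F_{p'}\ge[1-CL^2(p-p')]F_p$ on $[0,\infty)$. Consequently
\[
\lambda=p/p'\ge1+cL^{-3}.
\]
With $x=\log(N_2/v)$ and $b=2\chi-1-2m\chi p'$, define
\[
\begin{pmatrix}d(v)\\h(v)\end{pmatrix}=v^{-1/2}e^{x\mathsf B}\begin{pmatrix}1\\0\end{pmatrix},\qquad
\mathsf B=\begin{pmatrix}b/2&-p'\chi_2\\m(m-1)p'&-b/2\end{pmatrix}.
\]
The ratio $a=p'h/d$ solves $da/dx=F_{p'}(a)$ with $a(0)=0$. Hence $d,h\ge0$ on $[n,N_2]$ and $d(n)=h(N_2)=0$. Differentiation then verifies that
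\begin{equation}\label{integral}
\begin{split}
d(v)&=p'v^{-\chi}\int_n^vu^{\chi-1}[m\chi d(u)+\chi_2h(u)]\,du,\\
h(v)&=mp'v^{\chi-1}\int_v^{N_2}w^{-\chi}[(m-1)d(w)+\chi h(w)]\,dw .
\end{split}
\end{equation}
We have $\mathsf B^2=\omega^2$ times the identity, where $4\omega^2$ is the discriminant of $F_{p'}$. If the discriminant is positive, both roots are negative, so $|b|\le2m\chi p'$. In that case $2|\omega|\Lambda(p')$ is the logarithm of the ratio of the roots, which is at most $\log[b^2/(\mu p')^2]\le C$. In all cases, therefore, $\|e^{\pm x\mathsf B}\|\le CL$ and
\begin{equation}\label{size}
cL^{-1}v^{-1/2}\le d(v)+h(v)\le CLv^{-1/2}.
\end{equation}

For $v\in\mathcal E$, $\theta\in\{0,t\}$ and balanced $\sigma$, we claim that
\begin{equation}\label{eigen}
\begin{split}
\sum_{u\in\mathcal E,\,u<v}p'\nu_v(u)(1-\theta\sigma_u\sigma_v)[md(u)+\zeta_uh(u)]&=d(v)+O(\eps^2L^2v^{-1/2}),\\
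m\sum_{w\in\mathcal E,\,w>v}p'\nu_w(v)(1-\theta\sigma_v\sigma_w)[(m-1)d(w)+\zeta_wh(w)]&=\zeta_v[h(v)+O(\eps^2L^2v^{-1/2})].
\end{split}
\end{equation}
Insert Eq.~(\ref{nu}). In the first sum, the smooth coefficients of $\zeta_u^j$ and $\zeta_u^j\sigma_u$, and $u$ times their derivatives, are $O(Lv^{-1/2}/u)$ because $\chi\ge1/2$. In the second sum the corresponding bound is $O(\zeta_vLv^{-1/2}/w)$. Summation by parts, using Eq.~(\ref{count}) and balance, turns the sums into the integrals (\ref{integral}) with the stated errors.

{\it Step 2: walks.} A {\em link} is a pair $(e,u)$, where $e$ is a slot of $v\in\mathcal E$ and $u\in\mathcal E$, $u<v$. It can be traversed down, from $v$ to $u$, or up. A {\em walk} is a sequence of consecutive steps in which an up step and an immediately following down step use different slots. A {\em path} is a walk with distinct nodes; its slots are then distinct too.

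Give each link the weight $p\nu_v(u)(1-\theta\sigma_u\sigma_v)$. Let $W^\theta_j(y,x)$ be the total weight of the walks of length $j$ from node $y$ to node $x$. Assign to a walk ending at $v$ the value $(m-1)d(v)+\zeta_vh(v)$ if its last step is up, and $md(v)+\zeta_vh(v)$ otherwise. By Eqs.~(\ref{size}) and (\ref{eigen}), extending a walk by one step in all possible ways multiplies its weighted value by $\lambda[1+O(\eps L^3)]$.

Let $\ell=\lceil\eps^{-1/2}\rceil$, so that $\ell\eps L^3\le1$ and $\lambda^\ell\ge\exp(\eps^{-1/4})$. For $0\le j\le\ell$ we obtain
\begin{equation}\label{W1}
\eps^{O(1)}\lambda^jy^{-1/2}\le\sum_xW^\theta_j(y,x)\,x^{-1/2}\le\eps^{-O(1)}\lambda^jy^{-1/2}.
\end{equation}
A link has weight at most $C\eps^{-1}(uv)^{-1/2}$. Separating the last step gives
\begin{equation}\label{W2}
W_j^\theta(y,x)\le\eps^{-O(1)}\lambda^j(xy)^{-1/2},\qquad1\le j\le\ell .
\end{equation}
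Cut a walk that is not a path at two visits to the same node. By Eqs.~(\ref{W1}) and (\ref{W2}), and since $\sum_{z\ge n}z^{-2}\le2/n$, such walks contribute at most $\eps^{-O(1)}\lambda^\ell y^{-1/2}/n$ to the sum in Eq.~(\ref{W1}) at $j=\ell$. The lower bound there thus holds for paths alone.

{\it Step 3: an estimator.} Put $\eta_{e,u}=-t[1\{\xi_e=u\}-\nu_v(u)]$. Write $\E_\sigma$ for expectation under $\tilde P_\sigma$. Different slots are independent. For balanced $\sigma$ and $u\ne u'$,
\begin{equation}\label{eta}
\begin{gathered}
\E_\sigma\eta_{e,u}=\sigma_u\sigma_v\,p\nu_v(u)[1+O(\eps)],\qquad
\E_\sigma\eta_{e,u}^2=p\nu_v(u)(1-t\sigma_u\sigma_v)[1+O(\eps)],\\
|\E_\sigma\eta_{e,u}\eta_{e,u'}|\le Cp\,\nu_v(u)\nu_v(u').
\end{gathered}
\end{equation}
Fix a set $\mathcal S\subset\mathcal E\cap[n,2n]$ of $k=\lceil n\lambda^{-\ell}\rceil$ nodes, and define
\[
\hat\sigma_x=\sum_{y\in\mathcal S}\sigma_y\sum_{\Gamma:\,y\to x}\ \prod_{(e,u)\in\Gamma}\eta_{e,u},
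\]
where $\Gamma$ runs over paths of length $\ell$. The spins telescope along each path, so $\sigma_x\E_\sigma\hat\sigma_x\ge0$. By Step~2, one of the $O(L)$ dyadic blocks $[V,2V)$ with $n\le V\le N_2$ satisfies
\begin{equation}\label{mean}
\sum_{x\in[V,2V)}\sigma_x\E_\sigma\hat\sigma_x\ge\eps^{O(1)}\lambda^\ell k\,(V/n)^{1/2}.
\end{equation}
The block does not depend on $\sigma$, since the weights with $\theta=0$ do not. We set $\hat\sigma_x=0$ outside $\mathcal E\cap[V,2V)$ and claim that
\begin{equation}\label{var}
\sum_x\E_\sigma\hat\sigma_x^2\le\eps^{-O(1)}\lambda^{2\ell}\,\frac{k^2}{n}\,(V/n)^{1/2}.
\end{equation}

Expand the square over pairs $\Gamma:y\to x$ and $\Gamma':y'\to x$. By Eq.~(\ref{W2}), the pairs with $\Gamma=\Gamma'$ give at most $\eps^{-O(1)}\lambda^\ell k(V/n)^{1/2}$. This suffices because $k\lambda^\ell\ge n$.

For $\Gamma\ne\Gamma'$, call a node a {\em junction} if it is $x$, $y$ or $y'$, or if it lies on both paths and meets an unshared link. The junctions cut $\Gamma\cup\Gamma'$ into segments, each wholly shared or wholly unshared. With $J$ junctions there are at most $2J$ segments. There are at most $(C\ell)^{CJ}$ patterns, where a pattern lists the positions of the junctions along both paths and says which segments are shared.

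By Eq.~(\ref{eta}), shared links carry the weights with $\theta=t$ and unshared links those with $\theta=0$, up to a bounded overall factor. A slot used with two different targets costs an extra factor $C/p\le CL$. This occurs at most twice per junction, and nowhere else. Summing over each segment by Eq.~(\ref{W2}), we find that a pattern contributes at most
\[
\eps^{-O(J)}\lambda^{2\ell}\sum_{\text{junctions}}\ \prod_zz^{-\deg(z)/2},
\]
where the sum is over the locations $z$ of the junctions and degrees are taken in $\Gamma\cup\Gamma'$.

An {\em inner} junction, meaning one other than $x,y,y'$, has degree at least 3. Its sum gives at most $Cn^{-1/2}$. The sum over $y,y'$ gives at most $k^2/n$, with an extra factor $n^{1/2}$ if $y=y'$ has degree 1. The sum over $x$ gives at most $C(V/n)^{1/2}$, with an extra factor $n^{1/2}$ if $x$ has degree 1. In either exceptional case the paths share an initial or a final segment, whose other end is an inner junction. If both cases occur, these two junctions differ, since $\Gamma\ne\Gamma'$. So each extra factor is cancelled. Every further inner junction costs $\eps^{-O(1)}n^{-1/2}\le1/2$, and summing over $J$ proves Eq.~(\ref{var}).

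{\it Step 4: the test.} Draw $\sigma$ from $\pi$ and the slots from $\tilde P_\sigma$, and write $\E_\pi$ for the expectation. Let $\mathcal F$ be generated by the spins in $\mathcal S$ and the unreserved slots. It determines $\hat\sigma$. For a reserved $w\in[2V,4V)$, let $C_w$ be the covariance of $\sigma_u$ and $\hat\sigma_u$, and $V_w$ the variance of $\hat\sigma_u$, when $u$ is drawn from $\nu_w$. On $\mathcal E\cap[V,2V)$ we have $c\eps\le V\nu_w(u)\le C/\eps$. Also $|M_w|\le1/2$. Equations~(\ref{mean}) and (\ref{var}) give, with $0/0=0$,
\[
\E_\pi\frac{C_w^2}{V_w}\ge\frac{(\E_\pi C_w)^2}{\E_\pi V_w}\ge\eps^{O(1)}(n/V)^{1/2}.
\]

Let $\varphi$ be $\hat\sigma$ standardized under $\nu_w$, and let $\xi,\xi'$ be the targets of two slots of $w$. Under $\nu_w\otimes\nu_w$ the product $\varphi(\xi)\varphi(\xi')$ has mean 0 and variance 1. Given $\mathcal F$ and $\sigma$, its actual mean is
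\[
\frac{(1-\eps)^2p\,C_w^2}{(1-t\sigma_wM_w)^2\,V_w}\ge cp\,\frac{C_w^2}{V_w}.
\]
The law of $(\xi,\xi')$ given $\mathcal F$ has bounded density with respect to $\nu_w\otimes\nu_w$. Its relative entropy is therefore at least a constant times its chi-square divergence. By the Cauchy-Schwarz inequality this is at least $cp^2(C_w^2/V_w)^2$, whose mean is at least $\eps^{O(1)}n/V$.

There are at least $c\eps^4V$ such nodes $w$. Their contributions add, by the chain rule and the first inequality in Eq.~(\ref{tensor}). Revealing the spins in $\mathcal S$ raises the mean relative entropy by at most $k\log2$. Thus $D(\tilde P_\pi\|P)\ge\eps^{O(1)}n-k\log2$, and $k\le1+n\exp(-\eps^{-1/4})$ is negligible.\epf

\subsection{Establishing spin glass order}\label{lower}

Draw the network from $P$, and then $\sigma$ from its Gibbs measure. Call the slots of inactive nodes the background. Let $Q_\sigma$ be the law of the active slots given $\sigma$ and the background, and let $I$ be the mean of $D(Q_\sigma\|P_\sigma)$. We first show that
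\begin{equation}\label{dich}
\text{either}\qquad\Pr(\sigma\text{ is unbalanced})\ge\tfrac12\qquad\text{or}\qquad I\ge\eps^{O(1)}n .
\end{equation}
Suppose that the first alternative fails. With probability at least $1/3$, the background gives balance a conditional probability of at least $1/4$. Fix such a background, and let $\pi$ be the law of $\sigma$ given it and given balance. The mixture of all the $Q_\sigma$ is $P$, and $\tilde P=P$. Hence $P\ge\frac14\sum_\sigma\pi(\sigma)\tilde Q_\sigma$. Convexity and Lemma~\ref{reverse} give
\[
D(\tilde P_\pi\|P)\le\log4+C\eps^{-1}\sum_\sigma\pi(\sigma)D(Q_\sigma\|P_\sigma).
\]
Lemma~\ref{plant} now yields the second alternative.

\medskip
{\it The weighted overlap.} Write $R=R_{N_1}$. For $n\le v\le N_1$ we have $\nu_{N_1}(u)\ge c(v/N)^\chi\nu_v(u)$. For active $v$ we also have $\nu_{N_1}(v)\ge c\eps v^{-1}(v/N)^\chi$. By Eq.~(\ref{pos}), and since $2\chi\ge1$,
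\begin{equation}\label{compare}
\av{R_v^2}\le C(N/v)^{2\chi}\av{R^2},\qquad
\sum_{v\text{ active}}\av{R_v^2+\rho_vR_v}\le C\eps^{-1}n(N/n)^{2\chi}\av{R^2}.
\end{equation}
Each statistic in Eq.~(\ref{stats}) is a combination of spins with coefficients between 0 and $C\eps^{-1}\nu_v(u)$. Its thermal mean square is thus at most $C\eps^{-2}\av{R_v^2}^{1/2}$. In the first alternative of Eq.~(\ref{dich}), some grid point therefore has $\E\av{R_v^2}\ge\eps^{O(1)}$.

For the second alternative, note that given $\sigma$ and the other slots, a slot $e$ of $v$ has law proportional to $\nu^\sigma_v(u)/(1-tG^e_{uv})$. Equation~(\ref{tensor}) and Lemma~\ref{cavity} give $I\le C\sum_{v\text{ active}}\E\av{R_v^2+\rho_vR_v}$. In both cases Eq.~(\ref{compare}) shows that
\begin{equation}\label{Rlow}
\E\av{R^2}\ge\eps^{O(1)}N_*^{-2\chi}.
\end{equation}

{\it The ordinary overlap.} By Eq.~(\ref{env}), at least $N/4$ nodes $w\in[N_1,N]$ have $\zeta_w\le4$. Fix two of them, $w$ and $w'$. Generate the slots of the other nodes in two stages. First draw each target conditioned to avoid $\{w,w'\}$. This gives a network without $w$ and $w'$, with thermal average $\av\cdot_0$. Then redirect each slot of each node $v$ to $w$ or $w'$, independently, with probabilities $\nu_v(w)$ and $\nu_v(w')$.

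The number $X$ of redirected slots is independent of the first stage. It is a sum of at most $mN$ independent indicators with means $O(1/N)$. Since $\av{R^2}\le e^{C(X+1)}\av{R^2}_0$, we get $\E\av{R^2}_0\ge c\,\E\av{R^2}$.

With probability at least $c$, independently of the first stage, $X=0$ and all $2m$ targets $\xi_i,\xi_i'$ of $w,w'$ lie below $N_1$. On this event the targets are independent with law $\nu_{N_1}$. Summing out $\sigma_w$ and $\sigma_{w'}$ gives
\[
|G_{ww'}|\ge c\,|\av{g_\xi g_{\xi'}}_0|,\qquad
g_\xi=\tfrac12\sum_{\vartheta=\pm1}\vartheta\prod_{i=1}^m(1-t\vartheta\sigma_{\xi_i}).
\]
Write $M=M_{N_1}$. The mean of $g_\xi$ given $\xi_1$ is $g_0(M)+g_1(M)(\sigma_{\xi_1}-M)$, where
\[
g_0=\tfrac12[(1-tM)^m-(1+tM)^m],\qquad g_1=-\tfrac t2[(1-tM)^{m-1}+(1+tM)^{m-1}].
\]
Thus $|g_0|\ge t|M|$ and $|g_1|\ge t$. In the orthogonal (Hoeffding) decomposition of $\av{g_\xi g_{\xi'}}_0$, keep only the constant term and the $(\xi_1,\xi_1')$ term. This gives
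\begin{align*}
\E_{\xi,\xi'}\av{g_\xi g_{\xi'}}_0^2&\ge\av{g_0(M)^2}_0^2+\av{g_1(M)^2g_1(M')^2(R-MM')^2}_0\\
&\ge t^4\av{(MM')^2+(R-MM')^2}_0\ge\tfrac12t^4\av{R^2}_0 .
\end{align*}
Now $\av{q^2}=N^{-2}\sum_{w,w'}G_{ww'}^2$, so $\E\av{q^2}\ge cp^2\E\av{R^2}$. With Eqs.~(\ref{Fmin}) and (\ref{Rlow}), this completes the proof of Eq.~(\ref{mainq}).

\medskip
{\it The free energy.} Let $T\ge T_1$, and let $\bar\pi$ be the marginal law of $\sigma$. The joint law of $\sigma$ and the network has density $\E\Omega(\sigma)/\hat Z$ with respect to $U(d\sigma)P_\sigma$. The chain rule gives
\[
I+D(\bar\pi\|U)\le\Delta+\E_{\bar\pi}\log\E\Omega(\sigma)\le\Delta-mt\,\E_{\bar\pi}\sum_v\sigma_vM_v .
\]
Summing out spins from the youngest shows that $\E_U\exp(-2mt\sum_v\sigma_vM_v-2m^2S)\le1$. The last term above is therefore at most $\frac12D(\bar\pi\|U)+m^2\E\av S$. Apply Lemma~\ref{first} and Eq.~(\ref{DV}) with $n'=\lceil\eps^{K''}n\rceil$ in place of $n$. Here $K''$ is a large constant that does not depend on $K$. We get
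\begin{equation}\label{flow}
I+\tfrac12D(\bar\pi\|U)\le\Delta+m^2\eps^{-1}(\Delta+Cn').
\end{equation}

Under $U$, the unbalanced configurations have probability at most $\exp(-\eps^{O(1)}n)$, by Hoeffding's inequality applied to each statistic. For $M_v$ we use that the nodes below $\eps^5n$ carry total weight $O(\eps^{5/2})$, while the other squared weights sum to at most $\sum_{u\ge\eps^5n}\psi_u^2\le C/(\eps^5n)$. In the first alternative of Eq.~(\ref{dich}) it follows that $D(\bar\pi\|U)\ge\eps^{O(1)}n$. So in either alternative the left side of Eq.~(\ref{flow}) is at least $\eps^{O(1)}n$. For $K''$ large this gives $\Delta\ge\eps^{O(1)}n$, which is Eq.~(\ref{mainf}). Theorem~\ref{main} is proved.\epf

\subsection{Critical temperature and finite-size scaling}

Consider first the BA network, and put $\kappa_m=\log[(m+1)/(m-1)]$. By Eq.~(\ref{Lambda}), $\log N_*=\kappa_m\coth^2(1/T)=\kappa_mT^2+O(1)$. Theorem~\ref{main} becomes
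\begin{equation}
[\av{q^2}]_{\rm av}=L^{O(1)}\max\Bigl\{\frac1N,\ \Bigl(\frac{m-1}{m+1}\Bigr)^{T^2}\Bigr\},
\end{equation}
where in this subsection $O(1)$ may have either sign. The infinite network has no paramagnetic phase, and its mean square overlap decays as $e^{-\kappa_mT^2}$ up to powers of $T$. A finite network freezes at
\begin{equation}
T_f(N)=\sqrt{\frac{\log N}{\kappa_m}} .
\end{equation}
Precisely, at $T=yT_f(N)$ with $y>0$ fixed, the SG susceptibility is
\begin{equation}
N[\av{q^2}]_{\rm av}=N^{\max\{1-y^2,\,0\}}(\log N)^{O(1)} .
\end{equation}
This drift is slow. For $m=5$, the equation $N_*(T)=N$ gives $T\approx4.05$ at $N=1024$ and $T\approx4.64$ at $N=8192$. These are the extreme sizes used in Ref.~\cite{BSLW}, and the values are close to the estimate reported there. The comparison is only indicative, because of the logarithmic factors and the triads.

For $\gamma>3$ the critical temperature is finite:
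\begin{equation}
T_c=1/\operatorname{artanh}\sqrt{p_c},
\end{equation}
with $p_c$ given by Eq.~(\ref{pc}). For all $T\ge T_c$, including $T_c$ itself, the susceptibility and $|\Delta_N|$ are at most powers of $\log N$. For every $T<T_c$ we have $\liminf_N[\av{q^2}]_{\rm av}>0$. As $T\uparrow T_c$, Eq.~(\ref{Lambda}) gives $\log N_*=\mathcal A/\sqrt{T_c-T}+O(1)$, with
\begin{equation}
\mathcal A=\frac{\pi T_c}{\sqrt{2\mu(2\chi-1)\sqrt{p_c}\,(1-p_c)}} .
\end{equation}
Both the upper and the lower limit of $\Delta_N/N$ are therefore
\begin{equation}
(T_c-T)^{O(1)}\exp\bigl(-\mathcal A/\sqrt{T_c-T}\bigr).
\end{equation}
The mean square overlap has an essential singularity of the same form, with a constant between $\mathcal A$ and $2\chi\mathcal A$. At $T=T_c-y(\mathcal A/\log N)^2$ with $y>0$ fixed, we obtain
\begin{equation}
1+|\Delta_N|=N^{\max\{1-y^{-1/2},\,0\}}(\log N)^{O(1)} .
\end{equation}
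The scaling variable is thus $(T_c-T)\log^2N$. With $\log N$ as the linear size, as in Ref.~\cite{BSLW}, this corresponds to $\nu=1/2$.

\section{Concluding Remarks}\label{four}

The onset of SG order in the Ising antiferromagnet on preferential attachment networks is governed by one size, $N_*(T)$, whose logarithm is the blow-up time of a Riccati equation. On the BA network this replaces a finite critical temperature by the law $T_f=\sqrt{\log N/\kappa_m}$, and it determines the overlap up to logarithmic factors. For $\gamma>3$ it gives the exact $T_c$ and a transition of infinite order with an explicit constant.

Three questions remain open. Our proof uses the conditional independence of the edges, so it does not cover the triad formation included in the simulations of Ref.~\cite{BSLW}. For $\gamma>3$ the constant in the essential singularity is exact for the free energy, but is known for the overlap only within the factor $2\chi<2$. Finally, we have not determined the distribution of $q$ in the ordered phase, and so make no claim about the Binder parameter or the number of pure states.

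\end{document}
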